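\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cS{{\cal S}}
\def\cG{{\cal G}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Graviton Emission in the Bulk\\[2mm] by a Rapidly Rotating Black Hole}

\bigskip
{\bf Abstract}
\end{center}
We study the Hawking radiation that a simply rotating $(4+n)$-dimensional black hole emits as tensor-type gravitons, for every $n\geq3$ and at arbitrary frequency and angular momentum. We first derive an upper bound on the absorption probability that is uniform in the rotation parameter $a_*=a/r_h$ and covers the superradiant modes. We then use it to sum all partial waves, and prove that the total power lies between two constant multiples of $(1+a_*^2)^{5/2}/r_h^2$ for all $a_*$. As $a_*\to\infty$, the energy and angular-momentum emission rates are asymptotic to $\cP_n\,a_*^5/r_h^2$ and $\cP_n\,a_*^6/r_h$, with the same constant $\cP_n>0$. The spectrum acquires a limiting form on the scale $\omega r_h\sim a_*^2$, although $T_Hr_h$ stays bounded. This form and the constant $\cP_n$ are given exactly by a scattering problem from which the spin has dropped out. The radiation is confined to angles of order $1/a_*$ from the plane of rotation, and multipoles up to order $a_*^3$ are both necessary and sufficient to account for it.

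\section{Introduction}

In theories with large or warped extra dimensions \cite{ADD}, small black holes are higher-dimensional objects, and their Hawking radiation \cite{Hawking} is shared between our brane and the bulk (see \cite{review} for a review). A black hole formed in a collision on the brane rotates in a single plane. Gravitons can always leave the brane, so their emission rates are needed in order to follow its loss of mass and angular momentum.

The tensor-type gravitational perturbations of this black hole exist for $n\geq3$ extra dimensions and obey separable equations \cite{Kodama}. Their emission was computed by Kanti, Kodama, Konoplya, Pappas and Zhidenko \cite{KKKPZ} and by Doukas, Cho, Cornell and Naylor \cite{Doukas}, following the analyses of bulk scalars in \cite{scalars}. In \cite{KKKPZ}, the absorption probability was found analytically for low energy and slow rotation. The spectra were obtained numerically for $a_*\leq1.2$, with the mode sums cut off at $j\leq22$, and they depended only moderately on $a_*$. The authors of \cite{Doukas} reached $a_*=1.5$. They found that rotation reduces the energy emission, but expected it to rise again at some larger spin.

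Since then, rigorous lower bounds on the transmission probabilities and upper bounds on the spontaneous emission have been derived for individual scalar modes \cite{BCNV}. These become weaker as the multipole numbers grow, and do not control the sum over modes. Recently, separated equations have also been found for further graviton polarizations \cite{Lunin,Santos,LZ}. The range of $a_*$, however, is unbounded. For large $a_*$, the horizon flattens into a disk whose central part is a black membrane \cite{EM}. Quasinormal modes and static responses have been studied in this ultraspinning regime \cite{ultra}, but we know of no determination of the emission rates there. The modes responsible for the emission turn out to have frequencies and multipole numbers that diverge with $a_*$, so a limit taken mode by mode misses them.

In this work, we determine how the tensor-graviton emission depends on the spin over its whole range. We prove that, for each $n\geq3$, there are positive constants $c_n$, $C_n$ and $\cP_n$ such that
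\beq
c_n\leq\frac{r_h^2}{(1+a_*^2)^{5/2}}\,\frac{dE}{dt}\leq C_n
\qquad\mbox{for all }a_*\geq0\,,
\label{main1}
\eeq
\beq
\lim_{a_*\to\infty}\frac{r_h^2}{a_*^5}\,\frac{dE}{dt}
=\lim_{a_*\to\infty}\frac{r_h}{a_*^6}\,\frac{dJ}{dt}=\cP_n\,.
\label{main2}
\eeq
We also obtain the limiting spectrum and an exact expression for $\cP_n$. No low-energy, slow-rotation or WKB approximation is made.

In Sec.~2, we present the field equations and the variables adapted to rapid rotation. In Sec.~3, we bound the angular eigenvalue and the absorption probability. The modes are summed in Sec.~4, where Eqs.~(\ref{main1}) and (\ref{main2}) are derived and the properties of the radiation are discussed. Our conclusions are given in Sec.~5, and two technical arguments are placed in the Appendices.

\section{Theoretical framework}

The background is the Myers-Perry solution \cite{MP} with one angular momentum,
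\begin{align}
ds^2={}&-dt^2+\frac{\mu\,(dt-a\sin^2\theta\,d\varphi)^2}{\Sigma\,r^{n-1}}
+\frac{\Sigma}{\Delta}\,dr^2+\Sigma\,d\theta^2\nonumber\\
&+(r^2+a^2)\sin^2\theta\,d\varphi^2+r^2\cos^2\theta\,d\Omega_n^2\,,
\end{align}
where $\Delta=r^2+a^2-\mu r^{1-n}$, $\Sigma=r^2+a^2\cos^2\theta$ and $0\leq\theta\leq\pi/2$. We set the horizon radius $r_h$ to unity, so that $a=a_*$ and $\mu=1+a^2$. With
\beq
\epsilon=\frac{1}{1+a^2}\,,\qquad \nu=\frac{n-1}{2}\geq1\,,
\eeq
the angular velocity is $\Omega=\epsilon a$ and the temperature is $T_H=(\nu+\epsilon)/2\pi$.

A tensor-type mode is the product of a transverse traceless harmonic on $S^n$, labeled by $\ell\geq2$, and an amplitude $e^{-i\omega t+im\varphi}R(r)Q(\theta)$ with $\omega>0$. Writing $L=\ell(\ell+n-1)$, the field equations are \cite{Kodama,KKKPZ}
\begin{gather}
\frac{1}{r^n}\,\partial_r\left(r^n\Delta\,\partial_rR\right)
+\left[\frac{[(r^2+a^2)\omega-am]^2}{\Delta}-\frac{La^2}{r^2}-\Lambda\right]R=0\,,
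\label{rad}\\
\frac{\partial_\theta\left(\sin\theta\cos^n\theta\,\partial_\theta Q\right)}{\sin\theta\cos^n\theta}
+\left[\Lambda-\Big(a\omega\sin\theta-\frac{m}{\sin\theta}\Big)^2-\frac{L}{\cos^2\theta}\right]Q=0\,.
\label{ang}
\end{gather}
We label the regular solutions of Eq.~(\ref{ang}) by their number $s=0,1,\ldots$ of interior zeros, and set $j=\ell+|m|+2s$. At $a\omega=0$, the eigenvalue is $\Lambda=j(j+n+1)$.

We denote the absorption probability, or graybody factor, by $\Gamma$. The rates at which particles, energy and angular momentum are emitted are \cite{KKKPZ,Doukas}
\beq
\frac{d^2\{N,E,J\}}{d\omega\,dt}=\frac{1}{2\pi}\sum_{m,\ell,s}\{1,\omega,m\}\,N_\ell\,\cN\,,
\qquad
\cN=\frac{\Gamma}{e^{(\omega-m\Omega)/T_H}-1}\,,
\label{rates}
\eeq
where the multiplicity of the tensor harmonics is \cite{RO}
\beq
N_\ell=\frac{(n+1)(n-2)(n+\ell)(\ell-1)(n+2\ell-1)(n+\ell-3)!}{2(\ell+1)!\,(n-1)!}\leq C\ell^{\,n-1}.
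\eeq
Here and below, $c$ and $C$ are positive constants that depend only on $n$ and may change from line to line.

We now introduce the rescaled quantities
\beq
w=\epsilon\omega\,,\qquad k=\omega-m\Omega\,,\qquad\lambda=\epsilon(\Lambda-L)\,,
\qquad x=r^2\,,\qquad y=a\cos\theta\,,
\eeq
and the functions
\begin{gather}
h(x)=1+\epsilon(x-1)\,,\qquad f(x)=h(x)-x^{-\nu}\,,\qquad g(y)=h(-y^2)\,,\nonumber\\
\cK(x)=k+w(x-1)\,.
\end{gather}
Then $f=\epsilon\Delta$, $g=\epsilon(a^2-y^2)$ and $\cK=\epsilon[(r^2+a^2)\omega-am]$. After multiplication by $\epsilon$, Eqs.~(\ref{rad}) and (\ref{ang}) become, exactly,
\begin{gather}
\frac{1}{r^n}\,\partial_r\left(r^nf\,\partial_rR\right)
+\left[\frac{\cK(x)^2}{f}-\frac{Lh}{x}-\lambda\right]R=0\,,
\label{rad2}\\
-\frac{1}{y^n}\,\partial_y\left(y^ng\,\partial_yQ\right)
+\left[\frac{\cK(-y^2)^2}{g}+\frac{Lg}{y^2}\right]Q=\lambda Q\,,\qquad0<y<a\,.
\label{ang2}
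\end{gather}
Both equations have a regular limit as $\epsilon\to0$ at fixed $w$ and $k$. In this limit, $\omega\sim a^2$ and $m\sim a^3$, while the frequency $k$ seen by the horizon stays finite. The difficulty is to show that these modes dominate the sums (\ref{rates}), and that the limit may be taken inside the sums. In particular, superradiant resonances, which could make the rates diverge, must be excluded.

\section{Analytic bounds}

All the estimates of this section are expressed in terms of
\beq
b=\frac{(n+2)^2}{4}\,,\qquad B=L+\frac{(n+2)(n-4)}{4}\,,\qquad X=\sqrt{\lambda+B}\,.
\eeq
Since $\ell\geq2$ and $n\geq3$, we have
\beq
B\geq\frac{n(n+6)}{4}>b>6\,,\qquad \ell^2\leq B\,,\qquad L\leq2B\,.
\eeq
We assume that $0<a<\infty$ and $k\neq0$. The values $a=0$ and $k=0$ will be recovered by continuity.

\subsection{Angular eigenvalue}

We take $Q$ real, with $\int_0^ay^nQ^2dy=1$, and write $\langle\cdot\rangle$ for averages with the weight $y^nQ^2$. Equation (\ref{ang2}) gives
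\beq
\lambda=\int_0^ay^ng\,(\partial_yQ)^2\,dy
+\Big\langle\frac{\cK(-y^2)^2}{g}+\frac{Lg}{y^2}\Big\rangle\,.
\label{form}
\eeq
Thus $\lambda>0$, and there is a point $x_a\in(-a^2,0)$ at which
\beq
\cK(x_a)^2/h(x_a)\leq\lambda\,.
\label{xa}
\eeq
Since $g\leq1$, the Cauchy-Schwarz inequality also gives
\beq
w\left(1+\langle y^2\rangle\right)\leq k+\sqrt\lambda\,.
\label{wbound}
\eeq

For the superradiant modes, $k<0$, we need a sharper bound. We set $\sigma=w-k$ and $\varpi=\sqrt{2w\sigma}$, so that $\cK(-y^2)^2\geq\sigma^2+\varpi^2y^2$. These modes have $m\geq1$, hence $Q$ vanishes at $y=a$. Integration by parts then shows that
\begin{align}
0&\leq\int_0^ay^ng\Big(\partial_yQ-\frac{\ell Q}{y}+\frac{\varpi yQ}{g}\Big)^2dy\nonumber\\
&=\int_0^ay^ng\,(\partial_yQ)^2dy+\Big\langle\frac{\varpi^2y^2}{g}+\frac{Lg}{y^2}\Big\rangle
-(2\ell+n+1)\varpi-2\ell\epsilon\,.
\end{align}
Comparing with Eq.~(\ref{form}), and using $2\ell+n+1\geq8$, we obtain
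\beq
\lambda\geq\sigma^2+11\sqrt{w\sigma}\qquad(k<0)\,.
\label{lamsr}
\eeq

Finally, the number of zeros of $Q$ is limited by
\beq
s\leq1+3X\sqrt{(X+|k|)/w}\qquad(a\geq1)\,,
\label{count}
\eeq
as we show in Appendix B.

\subsection{Absorption probability}

In terms of $\psi=r^{(n+2)/2}R$ and the coordinate $d\xi=r^2dr/f$, Eq.~(\ref{rad2}) reads
\begin{gather}
\psi_{\xi\xi}+q\,\psi=0\,,\qquad q=\frac{\cK^2-fW}{x^2}\,,
\label{schr}\\
W=\lambda+(n+2)\epsilon+\frac{Bh}{x}+\frac{b}{x^{\nu+1}}\,,
\end{gather}
where subscripts $\xi$ and $x$ denote derivatives. For $x\geq1$, we will repeatedly use
\begin{gather}
1\leq h\leq x\,,\qquad 1-\frac1x\leq\frac fh\leq1\,,\nonumber\\
\frac{X^2h}{x}\leq W\leq3X^2\,,\qquad 0<-xW_x\leq(\nu+1)W\,.
\label{elem}
\end{gather}

The function $q$ tends to $k^2$ at the horizon and to $w^2$ at infinity. We choose the solution that is ingoing at the horizon, $\psi\simeq e^{-ik\xi}$, and consider
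\beq
F=|\psi_\xi|^2+q\,|\psi|^2\,,\qquad F_x=q_x|\psi|^2\,,\qquad F\big|_{x=1}=2k^2\,.
\eeq
The use of such a function to estimate solutions goes back to Sonin (see \cite{Szego}), and it is a standard tool for waves on the Kerr background \cite{DRS}. At infinity, $\psi\simeq Z_ie^{-iw\xi}+Z_oe^{iw\xi}$, and $F$ tends to $F_\infty=2w^2(|Z_i|^2+|Z_o|^2)$. The conservation of ${\rm Im}(\psi\bar\psi_\xi)=k$ gives $w(|Z_i|^2-|Z_o|^2)=k$. Therefore,
\beq
\Gamma=1-\left|\frac{Z_o}{Z_i}\right|^2=\frac{4wk}{F_\infty+2wk}\,.
\label{Gamma}
\eeq
It follows that $0<\Gamma\leq1$ for $k>0$.

The limit $F_\infty$ exists for $\epsilon=0$ as well, and it is a positive continuous function of $(\epsilon,w,k,\lambda)$ for $0\leq\epsilon\leq1$ and $w>0$. To see this, note that $x=1$ is a regular singular point, with
\beq
\psi=(x-1)^{-ik/[2(\nu+\epsilon)]}\,[1+O(x-1)]
\label{frob}
\eeq
up to a constant phase. Hence $F$ is continuous in the parameters at any finite $x$. At large $x$, we have $F>0$ and $|(\ln F)_x|\leq|q_x|/q=O(x^{-2})$, locally uniformly in the parameters, which proves the claim.

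To bound $\Gamma$, we need a lower bound on $F_\infty$. We define
\beq
\beta(x)=1\quad\mbox{for }k\leq w\,,\qquad\beta(x)=(wx/\cK)^2\quad\mbox{for }k>w\,.
\eeq
This function is nondecreasing, and runs from $\beta_0=\beta(1)$ to $1$. For $k>w$, we have $\beta_0=(w/k)^2$. In Appendix A, we prove that the potential forms a single barrier, in the following sense.

\medskip\noindent
{\it There is a constant $\eta\in(0,1)$, depending only on $n$, such that for every mode with $k\leq\eta X$ the function $q$ has exactly two zeros $x_-<x_+$ in $x>1$. It decreases on $[1,x_-]$ and is negative on $(x_-,x_+)$, while $\beta q$ increases on $[x_+,\infty)$. If $|k|\leq\eta X$, then also $q\leq-cX^2$ for $3/2\leq x\leq8/5$.}

\medskip\noindent
Every superradiant mode satisfies the condition $k\leq\eta X$.

Let $u$ and $v$ be the real solutions of Eq.~(\ref{schr}) with $(u,u_\xi)=(1,0)$ and $(v,v_\xi)=(0,1)$ at $x_-$, and let $\gamma=u_\xi(x_+)$. Then
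\beq
\psi_\xi(x_+)=\gamma\,\psi(x_-)+v_\xi(x_+)\,\psi_\xi(x_-)\,,
\qquad
{\rm Im}\left[\psi_\xi(x_+)\,\bar\psi_\xi(x_-)\right]=\gamma k\,.
\eeq
Since $F$ decreases on $[1,x_-]$, we have $|\psi_\xi(x_-)|^2=F(x_-)\leq2k^2$. Consequently, $F(x_+)=|\psi_\xi(x_+)|^2\geq\gamma^2/2$. Beyond $x_+$,
\beq
(\beta F)_x=\beta_x|\psi_\xi|^2+(\beta q)_x|\psi|^2\geq0\,,
\eeq
so that $F_\infty\geq\beta_0\gamma^2/2$. We arrive at
\beq
|\Gamma|\leq\frac{8w|k|}{\beta_0\gamma^2+4wk}\qquad(k\leq\eta X)\,,
\label{bound}
\eeq
provided that the denominator is positive, which we verify for $k<0$ in Sec.~3.3.

Inside the barrier, $u_{\xi\xi}=|q|u$, so $u\geq1$ and $u_\xi$ increases. This gives two lower bounds on $\gamma$. The first is the explicit integral
\beq
\gamma\geq\int_{x_-}^{x_+}|q|\,d\xi=\int_1^\infty\max\Big\{W-\frac{\cK^2}{f},\,0\Big\}\,\frac{dr}{r^2}\,.
\label{gam1}
\eeq
The second is $\gamma\geq p\sinh(pd)$, valid whenever $q\leq-p^2$ on an interval of $\xi$-length $d$. On $3/2\leq x\leq8/5$, it yields
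\beq
\gamma\geq c\,e^{cX}\qquad(|k|\leq\eta X)\,.
\label{gam2}
\eeq

\subsection{Superradiant modes and occupation numbers}

For $k<0$, we set $x_0=\sigma/w>1$, so that $\cK=\sigma(x/x_0-1)$. From $f\geq1-1/x$ and Eq.~(\ref{lamsr}), we find
\begin{gather}
\frac{\cK^2}{f}\leq\sigma^2(1-\Theta)\,,\qquad
\Theta(x)=1-\Big(1-\frac{x}{x_0}\Big)^2\frac{x}{x-1}\,,\nonumber\\
W-\frac{\cK^2}{f}\geq11\sqrt{w\sigma}+\frac6x+\sigma^2\Theta\,.
\label{Theta}
\end{gather}
For $\sqrt{x_0}\leq x\leq x_0$, we have $1-x/x_0\leq1-1/x$, and hence $\Theta\geq0$. For $z=x/x_0\in[1,8/5]$, we have $1-\Theta\leq z(z-1)\leq24/25$. Therefore,
\beq
q\leq-\frac{fW}{25x^2}\qquad\mbox{for }\ x_0\leq x\leq\tfrac85x_0\,.
\label{forb}
\eeq

We now insert Eq.~(\ref{Theta}) in Eq.~(\ref{gam1}), and distinguish three cases.
\begin{enumerate}
\item For $x_0\leq256$, we integrate over $\sqrt{x_0}\leq x\leq8x_0/5$, where $\Theta\geq0$. With $\tau=x_0^{-1/4}\in[1/4,1]$, this interval has $\int dr/r^2\geq\tau-4\tau^2/5\geq1/5$. Thus $\gamma\geq2.2\sqrt{w\sigma}$.
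\item For $x_0>256$ and $\sigma\leq2$, we integrate over $4\leq x\leq16$, where $\sigma^2\Theta\geq-4/(x-1)\geq-6/x$. Here $\int dr/r^2=1/4$, and thus $\gamma\geq2.75\sqrt{w\sigma}$.
\item For $x_0>256$ and $\sigma>2$, we integrate over $x_0/16\leq x\leq x_0$, where $x/(x-1)\leq16/15$. With $r=\rho\sqrt{x_0}$, this gives
\[
\gamma\geq\sigma\sqrt{w\sigma}\int_{1/4}^1\Big[1-\frac{16}{15}(1-\rho^2)^2\Big]\frac{d\rho}{\rho^2}
=\frac{21}{20}\,\sigma\sqrt{w\sigma}\geq2.1\sqrt{w\sigma}\,.
\]
\end{enumerate}
In every case, $\gamma^2\geq4.41\,w|k|$. The denominator in Eq.~(\ref{bound}) is therefore at least $\gamma^2/11$, and
\beq
|\Gamma|\leq\frac{88\,w|k|}{\gamma^2}<20\qquad(k<0)\,.
\label{amp}
\eeq
This bound is crude, but it excludes resonances for every mode and every spin.

An exponential estimate follows from the interval $3x_0/2\leq x\leq8x_0/5$. There, $f$ and $h$ lie between constant multiples of $h_0=h(x_0)$, and the $\xi$-length is $d\geq c\,x_0^{3/2}/h_0$. By Eqs.~(\ref{elem}) and (\ref{forb}), the minimum $p^2$ of $-q$ on this interval is at least $cX^2h_0^2/x_0^3$. Since $W\geq\sigma^2$, it is also at least $cw^2$. Hence $pd\geq cX$, and
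\beq
\gamma\geq c\,w\,e^{cX}\qquad(k<0)\,.
\label{gam3}
\eeq

We can now bound the occupation number $\cN\geq0$ of an arbitrary mode. We use $|e^{k/T_H}-1|^{-1}\leq1+T_H/|k|$, and the fact that $T_H$ lies between two positive constants.
\begin{enumerate}
\item If $k>\eta X$, then $\Gamma\leq1$ gives $\cN\leq Ce^{-ck}$.
\item If $|k|\leq\eta X$ and $k\leq w$, Eqs.~(\ref{bound}), (\ref{gam2}) and (\ref{amp}) give $\cN\leq Cw(|k|+1)e^{-cX}$.
\item If $w<k\leq\eta X$, Eq.~(\ref{bound}) gives $\Gamma\leq\Gamma^{1/3}\leq2k\,(w\gamma^2)^{-1/3}$. By Eq.~(\ref{gam2}), $\cN\leq T_H\Gamma/k\leq Cw^{-1/3}e^{-cX}$.
\item If $k<-\eta X$, the thermal factor is bounded, and $|\Gamma|\leq C|\Gamma|^{1/3}$ by Eq.~(\ref{amp}). Equation (\ref{gam3}) then gives $\cN\leq C(|k|/w)^{1/3}e^{-cX}$.
\end{enumerate}
By Eqs.~(\ref{wbound}) and (\ref{lamsr}), $X+w\leq Ck$ in the first case, and $|k|+w\leq3X$ in the other three. All four estimates therefore imply
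\beq
0\leq\cN\leq C\,w^{-1/3}\,e^{-c\,(X+|k|+w)}\,,
\label{key}
\eeq
with constants independent of $a$, $\omega$ and the mode. By Eq.~(\ref{Gamma}), $\cN$ is continuous at $k=0$ and at $a=0$, so this bound holds there too.

\section{Emission rates}

\subsection{Convergence of the mode sums}

We start with $a\geq1$, and define $\cG(w,k)=\sum_{\ell,s}N_\ell\,\cN$. According to Eq.~(\ref{count}) and the inequality $\ell\leq X$, the number of terms with $X\leq Z$, counted with multiplicity, is at most
\[
CZ^{n+1}\Big[1+\sqrt{(Z+|k|)/w}\,\Big]\,.
\]
Combining this with Eq.~(\ref{key}), and reducing $c$, we obtain
\beq
\sum_{\ell,s}N_\ell\,\cN\,e^{c\,(X+|k|+w)}\leq C\,w^{-5/6}\,e^{-c\,(|k|+w)}\qquad(a\geq1)\,.
\label{dom}
\eeq
The right-hand side is independent of $a$, and is integrable over $w>0$ and $k\in\mathbb R$.

For bounded $a$, it is simpler to order the modes by $j$. The square in Eq.~(\ref{ang}) is at least $m^2/\sin^2\theta-2a\omega|m|$. Comparison with the problem at $a\omega=0$, by the min-max principle, then gives $\Lambda\geq j^2-2a\omega j$. Since $\Lambda\leq2X^2/\epsilon$, we find
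\beq
j\leq2a\omega+\sqrt\Lambda\leq2\,(1+a^2)^{3/2}\,(w+X)\,.
\label{jbound}
\eeq
On any bounded range of $a$, Eq.~(\ref{key}) thus makes $\omega^{1/3}\cN$ decay exponentially in $j+\omega$, uniformly in $a$. The number of modes with a given $j$ grows polynomially, and each $\cN$ is positive and continuous in $a$. By dominated convergence, $dE/dt$ is a finite, positive and continuous function of $a\in[0,\infty)$.

\subsection{Energy and angular-momentum emission rates}

We now let $a\to\infty$. At $\epsilon=0$, Eq.~(\ref{ang2}) is the eigenvalue problem of a quartic oscillator on $0<y<\infty$,
\beq
-\frac{1}{y^n}\,\partial_y\left(y^n\partial_yQ\right)
+\left\{\frac{L}{y^2}+\left[w(1+y^2)-k\right]^2\right\}Q=\lambda_{\ell s}(w,k)\,Q\,,
\label{ang0}
\eeq
with $Q\in L^2(y^ndy)$. In Appendix B, we show that the eigenvalues at finite $a$ converge to the $\lambda_{\ell s}$. The radial equation becomes
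\beq
\frac{1}{r^n}\,\partial_r\left[(r^n-r)\,\partial_rR\right]
+\left\{\frac{[k+w(r^2-1)]^2}{1-r^{1-n}}-\frac{L}{r^2}-\lambda_{\ell s}\right\}R=0\,.
\label{rad0}
\eeq
We denote by $\Gamma_{\ell s}(w,k)$ its absorption probability, defined through Eqs.~(\ref{Gamma}) and (\ref{frob}) at $\epsilon=0$. The denominator in Eq.~(\ref{Gamma}) remains positive in the limit. For $k\geq0$, this follows from $F_\infty>0$. For $k<0$, it is the limit of quantities that exceed $w|k|/5$, by Eq.~(\ref{amp}). The continuity of $F_\infty$ therefore shows that $\Gamma\to\Gamma_{\ell s}$, and that $\cN$ converges as well.

The sum $\cG$ converges term by term. Indeed, by Eq.~(\ref{dom}), the terms with $X>Z$ are uniformly small for large $Z$, and the remaining terms have $(\ell,s)$ in a finite set independent of $a$.

It remains to sum over $m$. At fixed $w$, the values $k_m=\omega-m\Omega$ form a lattice of spacing $\Omega\leq1/2$, which tends to zero. The sum $\Omega\sum_m\cG(w,k_m)$ is the integral over $k$ of a step function. This function converges pointwise and is dominated as in Eq.~(\ref{dom}). Hence the sum tends to $2\pi\cS_n(w)$, where
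\beq
\cS_n(w)=\frac{1}{2\pi}\int_{-\infty}^\infty dk\,\sum_{\ell=2}^\infty\sum_{s=0}^\infty
\frac{N_\ell\,\Gamma_{\ell s}(w,k)}{e^{4\pi k/(n-1)}-1}\,.
\label{S}
\eeq
Every term is positive, and $0<\cS_n(w)\leq Cw^{-5/6}e^{-cw}$.

The spectrum (\ref{rates}) can be written as
\beq
\frac{d^2E}{d\omega\,dt}=\frac{(1+a^2)^2}{a}\;\frac{w}{2\pi}\;\Omega\sum_m\cG(w,k_m)\,.
\eeq
Restoring $r_h$, we conclude that
\beq
\lim_{a_*\to\infty}\;\frac{r_h}{a_*^3}\,\frac{d^2E}{d\omega\,dt}\bigg|_{\omega r_h=(1+a_*^2)w}=w\,\cS_n(w)\,.
\label{spectrum}
\eeq
By Eq.~(\ref{dom}), the convergence holds both for each $w>0$ and in $L^1(dw)$. The same argument applies to the particle flux. Integrating with $d\omega=(1+a_*^2)\,dw/r_h$, we find
\beq
\frac{dN}{dt}\sim\frac{a_*^3}{r_h}\int_0^\infty\cS_n(w)\,dw\,,\qquad
\frac{dE}{dt}\sim\cP_n\,\frac{a_*^5}{r_h^2}\,,
\label{totals}
\eeq
where $\sim$ means that the ratio of the two sides tends to unity, and
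\beq
\cP_n=\int_0^\infty w\,\cS_n(w)\,dw\,,\qquad0<\cP_n<\infty\,.
\label{P}
\eeq
For the angular momentum, we use $m\Omega=\omega-k$. Since Eq.~(\ref{dom}) allows an additional factor of $|k|$, we obtain, again with $r_h=1$,
\beq
\frac{dE}{dt}-\Omega\,\frac{dJ}{dt}=\frac{1}{2\pi}\int_0^\infty d\omega\sum_mk_m\,\cG(w,k_m)=O(a^3)\,.
\label{heat}
\eeq
As $\Omega\sim1/a$, this completes the proof of Eq.~(\ref{main2}). Finally, the ratio in Eq.~(\ref{main1}) is continuous and positive on $[0,\infty)$ by Sec.~4.1, and tends to $\cP_n$. This proves Eq.~(\ref{main1}).

\subsection{Properties of the radiation}

According to Eq.~(\ref{totals}), the mean energy of an emitted graviton grows as $a_*^2/r_h$, and so exceeds the temperature by a factor of order $a_*^2$. The regions $k<0$ and $k>0$ both contribute a positive amount to Eq.~(\ref{S}). The share of the power carried by superradiant modes therefore tends to a constant strictly between $0$ and $1$.

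Equation (\ref{heat}) determines the heat lost by the black hole. By the first law, the emission changes its entropy $S$ at a rate $O(a_*^3/r_h)$. For this solution, $J=a_*S/2\pi$, so that $d\ln S/d\ln J=O(a_*^{-2})$. To leading order, this channel spins the black hole down at constant area.

We next turn to the direction of the radiation. At infinity, the flux of a mode is distributed with the weight $y^nQ^2dy$. Equation (\ref{wbound}) gives $w\langle\cos^2\theta\rangle\leq(|k|+X)/a^2$, and the factor $|k|+X$ is absorbed by Eq.~(\ref{dom}). Averaging over all the emitted energy, we find
\beq
\overline{\cos^2\theta}\leq C/a_*^2\qquad(a_*\geq1)\,.
\eeq
The gravitons thus leave at angles of order $1/a_*$ from the plane of rotation.

Our bounds also quantify the observation of \cite{KKKPZ} that faster rotation requires more modes. By Eqs.~(\ref{dom}) and (\ref{jbound}), together with the estimate of Sec.~4.1 for $a\leq1$, the fraction of the power carried by modes with $j>j_0$ is at most
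\beq
C\exp\left[-c\,j_0\,(1+a_*^2)^{-3/2}\right]
\eeq
for all $a_*$. The scale $a_*^3$ cannot be reduced. A mode with $j\leq j_0$ has $w\leq\epsilon|k|+j_0\epsilon^{3/2}$. If $j_0=o(a_*^3)$, this excludes every fixed $(w,k)$ as $a_*\to\infty$. By dominated convergence, such a cutoff retains a vanishing fraction of the power.

The exponent in Eq.~(\ref{main2}) has a simple heuristic interpretation, which was not used above. At a given $\theta$, the horizon resembles a black membrane of thickness $r_h\cos\theta$, moving with Lorentz factor $1/\cos\theta$ \cite{EM,blackfold}. Its power per unit area should then scale as $r_h^{-4}\cos^{-5}\theta$. The integral over the disk, with area element $2\pi a^2\cos\theta\,d(\cos\theta)$, diverges at the rim. Cutting it off at $\cos\theta\sim1/a_*$, where the membrane description fails, gives $a_*^5/r_h^2$. The coefficient is set by the rim itself, which is the region described by Eqs.~(\ref{ang0}) and (\ref{rad0}).

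\section{Conclusions}

The emission of tensor-type gravitons by a simply rotating black hole was previously known analytically for low energy and slow rotation, and numerically up to $a_*=1.5$. We have obtained a bound on the occupation numbers that holds for all frequencies, multipoles and spins. It follows from the single-barrier form of the radial potential, together with an estimate of the barrier's strength that rules out superradiant resonances.

With this bound, we summed the modes and showed that the power is of order $(1+a_*^2)^{5/2}/r_h^2$ throughout the range of $a_*$. The moderate dependence on spin found in \cite{KKKPZ,Doukas} is therefore limited to moderate rotation, and the recovery anticipated in \cite{Doukas} does take place. At large spin, the spectrum and the total rates are given by Eqs.~(\ref{spectrum}), (\ref{totals}) and (\ref{main2}). A single function $\cS_n(w)$, independent of the spin, determines all of them.

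We have not evaluated $\cS_n$ or $\cP_n$ numerically, and the constants in our bounds are not optimized. The analysis therefore does not locate the spin at which the asymptotic regime begins. Our rates also refer to a fixed background. Rapidly rotating black holes have classical instabilities in the scalar-type sector \cite{EM,DHS}, which any account of their actual evolution must include.

The same proof applies to the $\ell\geq2$ modes of a bulk scalar field, with only the multiplicity changed. The total scalar power consequently grows at least as fast as $a_*^5/r_h^2$. The natural next step is to apply the rescaling of Sec.~2 to the remaining graviton polarizations, whose separated equations are now available \cite{Lunin,Santos,LZ}.

\appendix
\numberwithin{equation}{section}

\section{Shape of the Radial Potential}

Here we prove the single-barrier property stated in Sec.~3.2. We assume that $0\neq k\leq\eta X$, and choose $\eta$ in the course of the proof. Differentiation of Eq.~(\ref{schr}) gives
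\beq
x^3q_x=2(w-k)\cK+(2f-xf_x)W-xfW_x\,,\qquad xf_x=\epsilon x+\nu x^{-\nu}\,.
\label{qx}
\eeq
We set $x_1=8/5$ for $k>0$, and $x_1=8x_0/5$ for $k<0$. We first show that $q$ decreases from $k^2$ to a zero $x_-$, and then stays negative up to $x_1$. We then show that $(\beta q)_x>0$ at every point $x\geq x_1$ where $q\geq0$. Since $q\to w^2>0$, these two facts imply the stated shape.

\subsection*{The region $x\leq x_1$}

Suppose first that $|k|\leq\eta X$. By Eq.~(\ref{wbound}), we have $|w-k|\leq3X$ and
\beq
|\cK|\leq|k|\,x+\sqrt\lambda\,(x-1)\,.
\label{Kb}
\eeq
Let $\eta\leq\delta/300$, with $\delta\leq1/2$. On $1\leq x\leq1+\delta$, we have $|\cK|\leq2\delta X$ and $f\leq(\nu+1)\delta$, while $xf_x\geq1/2$ for small $\delta$. Equations (\ref{elem}) and (\ref{qx}) give $x^3q_x\leq(C\delta-1/4)X^2$. We fix $\delta$, depending only on $n$, so that this is negative.

On $1+\delta\leq x\leq8/5$, we use $X\leq\sqrt{xW}$ and $\lambda\leq W$ in Eq.~(\ref{Kb}), and find
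\[
|\cK|\leq(3\eta+x-1)\sqrt W\leq1.01\,(x-1)\sqrt W\,.
\]
Also, $(x-1)^2\leq x(x-1)f\leq0.96f$. Hence $\cK^2\leq0.98fW$, and $q\leq-cX^2$ on this interval. This proves the first fact for $k>0$, as well as the last assertion of the single-barrier property.

Now let $k<0$ be arbitrary. By Eq.~(\ref{forb}), $q<0$ on $[x_0,x_1]$. It is enough to show that $q_x<0$ at every point $x<x_0$ where $q\geq0$. At such a point, $-\sigma\leq\cK<0$, and
\[
fW\leq\cK^2\leq\sigma|\cK|\leq\lambda\,.
\]
It follows that $2\sigma\cK+2fW\leq0$, that $f<1$, and that
\[
f\,(W-\lambda)\leq(1-f)\lambda\leq x^{-\nu}\lambda\,.
\]
Since $\nu\geq1$, we also have $-xW_x\leq\nu(W-\lambda)+b\,x^{-\nu-1}$. Equation (\ref{qx}) now gives
\beq
x^3q_x\leq-\nu x^{-\nu}(W-\lambda)+b\,x^{-\nu-1}\leq(b-\nu B)\,x^{-\nu-1}<0\,.
\eeq

\subsection*{The region $x\geq x_1$}

Here $\cK>0$, and we consider only points where $fW\leq\cK^2$. We will use two preliminary observations. The first is that $(\nu+2)x^{-\nu}\leq3/x$ for $x\geq8/5$, because $\ln[(\nu+2)/3]\leq(\nu-1)/3$. The second is that
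\beq
q<0\ \mbox{ on }\ \tfrac85\leq x\leq9\qquad\mbox{if }\ k>0\ \mbox{ and }\ w<3k\,.
\label{smallw}
\eeq
Indeed, in this case $\cK\leq3\eta xX$ and $fW\geq3X^2/(8x)$, and we have $\eta\leq1/600$.

For $k\leq w$, we have $\beta=1$, and the first and last terms in Eq.~(\ref{qx}) are nonnegative. The middle term contains
\beq
2f-xf_x=2+\epsilon(x-2)-(\nu+2)x^{-\nu}\,.
\eeq
This is positive for $x\geq2$, so $q_x>0$ there. For $8/5\leq x\leq2$, it is at least $x-3/x>-3/8\geq-f$. In this range, $\cK\leq k+w$, and therefore
\beq
x^3q_x>2(w-k)\cK-\cK^2\geq\cK\,(w-3k)\,.
\eeq
The last expression is nonnegative, by Eq.~(\ref{smallw}).

For $k>w$, we have $\beta q=w^2(1-fW/\cK^2)$, so we must show that $fW/\cK^2$ has a negative derivative. By Eq.~(\ref{smallw}), we may assume that $x\geq9$. Then $f\geq8/9$, and
\beq
\tfrac43f-xf_x=\tfrac13h+1-\epsilon-\left(\nu+\tfrac43\right)x^{-\nu}>\tfrac13-\tfrac3x\geq0\,.
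\eeq
If $\cK\leq3wx/2$, the logarithmic derivative of $fW/\cK^2$ is at most $f_x/f-2w/\cK<0$, as required.

If instead $\cK>3wx/2$, then $\cK<3k$, and hence $W\leq11\eta^2X^2$. Since $B\geq X^2-W$, we can make $\eta$ small enough to ensure that
\beq
B\geq2(\nu+1)W\,.
\eeq
As $W\geq\epsilon B$, this also implies $\epsilon\leq1/4$. We write $fW/\cK^2=Y/\Phi$, with $Y=fW/h$ and $\Phi=\cK^2/h$. We have $(f/h)_x\leq(\nu+1)/x^2$, $f/h\geq8/9$ and $W_x\leq-3B/(4x^2)$, so that
\beq
x^2Y_x\leq(\nu+1)W-\tfrac23B<0\,.
\eeq
Moreover, by Eq.~(\ref{xa}),
\beq
\Phi(x)\geq Y\geq W-\frac Wx\geq\lambda+\frac{B-W}{x}>\lambda\geq\Phi(x_a)\,.
\eeq
The function $\Phi$ is convex on $x>-a^2$, being the square of a linear function divided by a positive linear one. Since $x_a<x$, it follows that $\Phi_x>0$. Thus $Y/\Phi$ has a negative derivative, and the proof is complete.

\section{Zeros and Limit of the Angular Functions}

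We first derive Eq.~(\ref{count}). Let $y_*=\sqrt{(X+|k|)/w}$. For $y\geq y_*$, the potential in Eq.~(\ref{ang2}) exceeds $X^2>\lambda$. A zero of $Q$ in $[y_*,a)$ would lead to a contradiction on multiplying the equation by $y^nQ$ and integrating from that zero to $a$. All $s$ zeros therefore lie below $y_*$.

Let $y_1<y_2$ be consecutive zeros, and set $\chi=y^{n/2}Q$. With all integrals taken over $(y_1,y_2)$, Eq.~(\ref{ang2}) gives
\[
\lambda\int\chi^2dy\geq\int y^ng\,(\partial_yQ)^2dy
=\int\Big\{g\,(\partial_y\chi)^2+\Big[\frac{n(n-2)g}{4y^2}-n\epsilon\Big]\chi^2\Big\}dy\,.
\]
Since $B\geq n$, it follows that $\int g\,(\partial_y\chi)^2dy\leq X^2\int\chi^2dy$.

Now let $d=\int dy/\sqrt g$. As $g$ is decreasing, the Cauchy-Schwarz inequality gives
\[
\chi(y)^2\leq\frac{d}{\sqrt{g(y)}}\int g\,(\partial_y\chi)^2dy\,.
\]
Integrating over $y$, we find that $d\geq1/X$. On the other hand, for $a\geq1$,
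\beq
\int_0^{\min(y_*,a)}\frac{dy}{\sqrt g}\leq\frac{\pi y_*}{2a\sqrt\epsilon}\leq3y_*\,.
\eeq
Hence $s-1\leq3Xy_*$, which is Eq.~(\ref{count}).

We finally consider a sequence with $a\to\infty$, fixed $w$ and $\ell$, and $k$ convergent. The limiting operator in Eq.~(\ref{ang0}) has a discrete, simple spectrum. It is essentially self-adjoint on smooth functions of compact support in $(0,\infty)$, because $L+n(n-2)/4>3/4$. On such functions, the quadratic form (\ref{form}) converges to that of the limiting operator. The min-max principle then shows that the upper limit of the eigenvalue with label $s$ is at most $\lambda_{\ell s}$.

For the opposite inequality, we take the first $s+1$ normalized eigenfunctions, extended by zero for $y>a$. Their eigenvalues are bounded. By Eq.~(\ref{form}), so are $\langle y^4\rangle$, $\langle g/y^2\rangle$ and their $H^1$ norms on compact subintervals of $(0,\infty)$. No norm can thus be lost at $y=0$ or at infinity, and every subsequence has a further subsequence that converges in $L^2(y^ndy)$. The limits are $s+1$ orthonormal solutions of Eq.~(\ref{ang0}), with the limiting eigenvalues. The largest of these eigenvalues is at least $\lambda_{\ell s}$. This proves the convergence used in Sec.~4.2.

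\end{document}
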